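\documentclass[11pt]{article}

\title{Monotonicity of ECH capacities from an energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\eqdef}{\;{:=}\;}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\op}{\operatorname}
\newcommand{\tensor}{\otimes}
\newcommand{\En}{{\mathsf E}}
\newcommand{\one}{{\mathbf 1}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
  Hutchings proved that the ECH capacities of four-dimensional
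  Liouville domains are monotone under symplectic embeddings. His
  proof uses the cobordism maps of Hutchings-Taubes, which are shown
  to respect symplectic action by degenerating Seiberg-Witten
  solutions on a cobordism to broken holomorphic curves. We prove the
  full theorem with an integration by parts in place of this
  degeneration. The resulting inequality shows that the cobordism map
  does not increase action, and its equality case shows that the map
  fixes the empty set of Reeb orbits. The quoted inputs are the general
  theory of Seiberg-Witten moduli spaces and Taubes's results on a
  single contact three-manifold.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Throughout, a {\em Liouville domain\/} is a compact symplectic
four-manifold $(X,\omega)$ with $\omega$ exact and
$\omega|_{\partial X}=d\lambda$ for some positive contact form
$\lambda$. Neither $X$ nor $\partial X$ need be connected, and
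$\lambda$ need not extend to a primitive of $\omega$. Hutchings
\cite{qech} used embedded contact homology (ECH) to attach to such a
domain its {\em ECH capacities\/} $c_k(X,\omega)\in[0,\infty]$, and
showed that they obstruct symplectic embeddings. This paper gives a
simpler proof of that result.

\subsection{The main theorem}

The definition of $c_k$ is recalled in \S\ref{sec:cap}. We prove:

\begin{theorem}[Hutchings]
\label{thm:main}
If a Liouville domain $(X_0,\omega_0)$ embeds symplectically in the
interior of a Liouville domain $(X_1,\omega_1)$, then for every
$k\ge1$,
\[
c_k(X_0,\omega_0)\le c_k(X_1,\omega_1),
\]
with strict inequality unless $c_k(X_0,\omega_0)=\infty$.
\end{theorem}

The complement of the embedding is a cobordism from $Y_+=\partial X_1$
to $Y_-=\partial X_0$, and one wants a map of ECH complexes counting
Seiberg-Witten solutions on it. The difficulty is to show that this
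map does not increase action and that it fixes the empty set of Reeb
orbits. We get both facts from one inequality.

On each boundary component, the empty set corresponds to a solution
with nowhere vanishing spinor, which we call the {\em vacuum\/}. We
extend the vacua over the cobordism and perturb the equations so that
the extension solves them exactly. Normalize the Chern-Simons-Dirac
functional $\mc{L}$ to vanish at the vacuum. An integration by parts
(Proposition~\ref{prop:energy}) then shows that every solution $\gamma$
in the canonical spin-c structure satisfies
\[
-\mc{L}(\gamma|_{Y_-})\le-\mc{L}(\gamma|_{Y_+}),
\]
with equality only for the extended vacuum. After a correction by the
grading and a rescaling, $-\mc{L}$ approximates symplectic action. So
the inequality gives the first fact, and its equality case gives the
second.

\subsection{Relation to earlier work}

The proof in \cite{qech} rests on the cobordism maps of
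Hutchings-Taubes \cite{cc2}. There the action estimate comes from
showing that Seiberg-Witten solutions on the completed cobordism
converge to broken holomorphic curves as the perturbation grows, and
the empty set requires further analysis. Moreover \cite{cc2} is
written for exact cobordisms with connected ends, so its proof must be
revisited to cover Theorem~\ref{thm:main}. We know of no other proof of
the theorem. The elementary capacities of \cite{alt} have a short
monotonicity proof, but they are different invariants, see
\cite{beiner2}.

Here that four-dimensional analysis is replaced by the direct
calculations of \S\ref{sec:energy}. These involve no holomorphic
curves, no pointwise estimates for general solutions on the cobordism,
and no limit of such solutions as the perturbation grows. We quote
Kronheimer-Mrowka's general theory of moduli spaces \cite{km}, and
Taubes's results on one contact three-manifold and its symplectization
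\cite{tw1,tw2,e1,e5}. The earlier proof depends on these as well. We
use no result about maps induced by symplectic cobordisms.

Several ideas are borrowed. Our starting point is the energy identity
of \cite[\S4.5]{km}. Making a nowhere vanishing spinor into a solution,
and proving it unique and regular by Weitzenb\"ock formulas, goes back
to Taubes \cite{symp}. It was adapted to contact boundaries and
cobordisms by Kronheimer-Mrowka \cite{km97}, Mrowka-Rollin \cite{mr}
and Echeverria \cite{ech}. The comparison of $\mc{L}$ with action comes
from \cite{tw1,tw2}, and Lemma~\ref{lem:action} is a variant of an
argument of Cristofaro-Gardiner, Hutchings and Ramos
\cite[\S2.6]{cghr}. The filtration by $\mc{L}$ is also studied, for
rational homology spheres, by Nguyen \cite{nguyen}. Our contribution is
the sharp inequality of Proposition~\ref{prop:energy} and the
observation that it suffices for Theorem~\ref{thm:main}.

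\subsection{Contents of the paper}

In \S\ref{sec:ECH} we recall the capacities and reduce
Theorem~\ref{thm:main} to the existence of a chain map. In
\S\ref{sec:sw} we state the three-dimensional results that we quote.
The energy inequality is proved in \S\ref{sec:energy}, and the chain
map is constructed in \S\ref{sec:chain}.

\section{ECH preliminaries}
\label{sec:ECH}

\subsection{Definition of the capacities}
\label{sec:cap}

Let $Y$ be a closed three-manifold with a nondegenerate contact form
$\lambda$. Put $\xi=\op{Ker}\lambda$, and fix a generic admissible
almost complex structure $J$ on $\R\times Y$. Write $(C(Y),\partial)$
for the ECH chain complex over $\Z/2$ in the zero homology class, see
\cite{bn}. A generator $\alpha$ is a nullhomologous finite collection
of embedded Reeb orbits with positive multiplicities, hyperbolic orbits
having multiplicity one. Its {\em action\/} $\mc{A}(\alpha)$ is its
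total period. The action of a chain is the largest action of a
generator in it.

A generic base point in the $i^{th}$ component of $Y$ gives a chain map
$U_i$. Both $\partial$ and $U_i$ strictly decrease action. So they kill
the empty generator $\emptyset$ and preserve the finite-dimensional
span $C^L(Y)$ of the generators of action less than $L$. The complex
$C(Y)$ is the tensor product of the complexes of the components, with
$U_i$ acting on the $i^{th}$ factor. If $Y$ is empty, it is spanned by
$\emptyset$.

\begin{definition}
For nondegenerate $\lambda$, let $c_k(Y,\lambda)$ be the infimum of the
actions of cycles $x\in C(Y)$ such that
\begin{equation}
\label{eqn:U}
U_{i_1}\cdots U_{i_k}[x]=[\emptyset]\quad\mbox{for all }i_1,\ldots,i_k.
\end{equation}
For general $\lambda$, let $c_k(Y,\lambda)$ be the limit of
$c_k(Y,f\lambda)$ as $f\to1$ uniformly through positive functions with
$f\lambda$ nondegenerate.\footnote{This is the formulation of
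\cite{bn}. In \cite{qech} one takes the limit for each homology class
and then minimizes. The convergence there is uniform in the class, up
to a factor tending to $1$, so the numbers are the same.} For a
Liouville domain, $c_k(X,\omega)\eqdef c_k(\partial X,\lambda)$, where
$d\lambda=\omega|_{\partial X}$.
\end{definition}

Rescaling the $\R$ coordinate shows that
$c_k(Y,t\lambda)=t\,c_k(Y,\lambda)$ for constants $t>0$.

\subsection{Strong symplectic cobordisms}

A {\em strong symplectic cobordism\/} from $(Y_+,\lambda_+)$ to
$(Y_-,\lambda_-)$ is a compact symplectic four-manifold $(W,\omega)$
with $\partial W=Y_+-Y_-$ and $\omega|_{Y_\pm}=d\lambda_\pm$. We allow
$Y_-$ to be empty. The later sections prove:

\begin{theorem}
\label{thm:cob}
Let $(W,\omega)$ be such a cobordism, with $\lambda_\pm$ nondegenerate,
and suppose that every component of $W$ meets $Y_+$. For any generic
$J_\pm$ and any $L>0$, there is a chain map
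$\phi:C^L(Y_+)\to C^L(Y_-)$ such that:
\begin{description}
\item{(a)} $\phi$ does not increase action.
\item{(b)} $\phi(\emptyset)=\emptyset$.
\item{(c)} If $U_\pm$ are $U$ maps of $Y_\pm$ whose base points lie in
the same component of $W$, then $\phi U_+$ and $U_-\phi$ are chain
homotopic, by a homotopy which does not increase action.
\end{description}
\end{theorem}

\begin{corollary}
\label{cor:mono}
Under these hypotheses, $c_k(Y_-,\lambda_-)\le c_k(Y_+,\lambda_+)$. If
$Y_-$ is empty, then $[\emptyset]\neq0$ in the homology of $C(Y_+)$.
\end{corollary}

\begin{proof}
Let $x\in C(Y_+)$ be a cycle satisfying \eqref{eqn:U}. Choose $L$ so
large that $x\in C^L(Y_+)$ and the finitely many relations
\eqref{eqn:U} hold in the homology of $C^L(Y_+)$. Each component of
$Y_-$ is joined in $W$ to a component of $Y_+$. So $\phi x$ satisfies
\eqref{eqn:U} by (b) and (c), and $\mc{A}(\phi x)\le\mc{A}(x)$ by (a).
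If $Y_-$ is empty and $\emptyset=\partial y$, then for large $L$ we get
the contradiction $\emptyset=\phi\partial y=\partial\phi y=0$.
\end{proof}

We can now deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
Let $\lambda_i$ be a contact form on $Y_i=\partial X_i$ with
$d\lambda_i=\omega_i|_{Y_i}$. A neighborhood of the image of $Y_0$ in
$X_1$ is symplectomorphic to a neighborhood of $\{0\}\times Y_0$ in
$(\R\times Y_0,d(e^s\lambda_0))$, and $Y_1$ has a similar one-sided
collar. Hence there is $t>1$ with the following property. For all
$f_0$ and $f_1<1$ uniformly close to $1$, the region $W\subset X_1$
between the graphs $e^s=tf_0$ and $e^s=f_1$ is a strong cobordism from
$(Y_+,\lambda_+)=(Y_1,f_1\lambda_1)$ to
$(Y_-,\lambda_-)=(Y_0,tf_0\lambda_0)$.

Every component $W'$ of $W$ meets $Y_+$. Otherwise $\partial W'=-Y'$
with $Y'\subset Y_-$. Writing $\omega_1=d\vartheta$ and using Stokes's
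theorem twice, we would get
\[
0<\int_{W'}\omega_1^2=-\int_{Y'}\vartheta\wedge d\lambda_-
=-\int_{Y'}\lambda_-\wedge d\lambda_-\le0.
\]
So Corollary~\ref{cor:mono} applies when $\lambda_\pm$ are
nondegenerate. Letting $f_0,f_1\to1$ gives
\[
t\,c_k(X_0,\omega_0)\le c_k(X_1,\omega_1).
\]

For strictness it remains to see that $c_k(X_0,\omega_0)>0$. Fix $f<1$
close to $1$ with $f\lambda_0$ nondegenerate. The graph $e^s=f$ bounds
a subdomain of $X_0$, which has no closed component by exactness. So
$[\emptyset]\ne0$ for $f\lambda_0$ by Corollary~\ref{cor:mono}. Since
$U_i\emptyset=0$, a cycle satisfying \eqref{eqn:U} must contain a
nonempty generator, and thus $c_k(Y_0,f\lambda_0)>0$. Finally,
Corollary~\ref{cor:mono} applied to regions between graphs gives
$c_k(Y_0,\lambda_0)\ge c_k(Y_0,f\lambda_0)$.
\end{proof}

\section{Seiberg-Witten preliminaries}
\label{sec:sw}

\subsection{Conventions}

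We follow the conventions of \cite{km} for spinors and Clifford
multiplication $\rho$. For a positive spinor $\Phi$ on a four-manifold,
define a real self-dual form $q(\Phi)$ by
$\rho(iq(\Phi))=(\Phi\Phi^*)_0$. Then for any real two-form $\sigma$,
\begin{equation}
\label{eqn:q}
\begin{split}
\langle\rho(i\sigma^+)\Phi,\Phi\rangle&=4\langle\sigma,q(\Phi)\rangle,\\
8\langle q(\Phi),q(\Phi')\rangle&=2|\langle\Phi,\Phi'\rangle|^2-|\Phi|^2|\Phi'|^2.
\end{split}
\end{equation}
An almost Hermitian structure with fundamental form $\Omega$ has a
canonical spin-c structure, with $S^+=\underline{\C}\oplus K^{-1}$.
This is the only spin-c structure that we use. We write
$\Phi=(\Phi^0,\Phi^1)$ and $\one=(1,0)$, so that $q(\one)=\Omega/4$.

For the rest of this section $Y$ is connected. Give $\R\times Y$ the
product metric determined by $J$ and
$\Omega=ds\wedge\lambda+\frac12d\lambda$, and identify $S^+$ with the
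spinor bundle of $Y$. Let $B_0$ be the spin-c connection on $Y$ with
$D_{B_0}\one=0$. Let $\nu=\nu_0+d\mu$, where $\nu_0$ is the harmonic
two-form representing $\pi c_1(\xi)$ and $\mu$ is a fixed small generic
one-form. Taubes's equations for $c=(B,\Psi)$, with $B=B_0+iv$, are
\begin{equation}
\label{eqn:sw3}
dv+\tfrac r2\,d\lambda-\nu=2q(\Psi)|_Y,\qquad D_B\Psi=0.
\end{equation}
His spinor is $\psi=\Psi/\sqrt{2r}$. The solutions are the critical
points of
\[
\mathfrak{a}=\tfrac12(\op{cs}-r\En)+\mathfrak{e}
+\tfrac12\int_Y\langle D_B\Psi,\Psi\rangle,
\]
where
\[
\op{cs}=\int_Yv\wedge(dv-2\nu_0),\qquad
\En=-\int_Y\lambda\wedge dv,\qquad
\mathfrak{e}=-\int_Y\mu\wedge dv.
\]

For transversality one adds to $\mathfrak{a}$ an {\em abstract
perturbation\/}, a gauge-invariant function $\mathfrak{p}$ as in
\cite[\S11]{km}. We choose $\mathfrak{p}$ after $r$, generic and as
small as we please, vanishing to second order at the irreducible
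solutions of \eqref{eqn:sw3}, see \cite[\S3h]{e1}. Critical points of
$\mathfrak{a}+\mathfrak{p}$ are taken in the blown-up configuration
space, so each is irreducible, boundary-stable, or boundary-unstable.

A {\em trajectory\/} is a downward gradient flow line. We call its
limits $c_-$ at $s=-\infty$ and $c_+$ at $s=+\infty$ its {\em lower\/}
and {\em upper\/} limits. Its index is $\op{sf}(c_+)-\op{sf}(c_-)$,
where $\op{sf}$ is the spectral flow of the Hessian from a fixed
reference operator. The combination $\op{cs}-4\pi^2\op{sf}$ is gauge
invariant \cite[\S1c]{tw2}. We say that $Y$ is {\em torsion\/} if
$c_1(\xi)$ is; in that case $\op{cs}$ and $\op{sf}$ are separately
gauge invariant.

\subsection{Results of Taubes}

The following is the chain-level form of Taubes's isomorphism between
ECH and Seiberg-Witten Floer cohomology. See \cite[Prop.\ 2.5, Thms.\
4.2--4.4]{e1}, together with \cite[\S2]{e5} for the $U$ map and
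\cite[Prop.\ 2.8]{tw2} for $c_\emptyset$. Summaries appear in
\cite[\S2]{cghr} and \cite[\S3.2]{gerig}.

\begin{theorem}[Taubes]
\label{thm:taubes}
Fix a generic base point $p\in Y$, and a number $L>0$ which is not the
action of any collection of Reeb orbits. One can replace $(\lambda,J)$
by an ``$L$-flat approximation'', with arbitrarily $C^1$-close contact
form, without changing $C^L(Y)$, the actions of its generators, or the
chain map $U$. After doing so, the following hold for all large $r$
outside a discrete set and all sufficiently small $\mathfrak{p}$.
\begin{description}
\item{(a)} The irreducible solutions of \eqref{eqn:sw3} are
nondegenerate. Up to gauge, the solutions with $\En<2\pi L$ are
irreducible and correspond bijectively to the generators $\alpha$ of
$C^L(Y)$. The bijection $\alpha\mapsto c_\alpha$ takes the relative ECH
grading to that given by $\op{sf}$, and
$\En(c_\alpha)\to2\pi\mc{A}(\alpha)$ as $r\to\infty$. The solution
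$c_\emptyset$ has $|\psi|>1/2$ everywhere.
\item{(b)} The coefficient $\langle\partial\alpha,\beta\rangle$ is the
mod $2$ number of index one trajectories with lower limit $c_\beta$ and
upper limit $c_\alpha$, up to gauge and translation. The coefficient
$\langle U\alpha,\beta\rangle$ is the mod $2$ number of index two such
trajectories with $\psi^0(0,p)=0$, up to gauge. This condition is cut
out transversely. In particular $\psi^0$ has no zero over $p$ on any
$c_\alpha$, or on any index one trajectory between two of them.
\end{description}
\end{theorem}

We call $c_\emptyset$ the {\em vacuum\/}, and define the {\em degree\/}
of a critical point to be $I(c)\eqdef\op{sf}(c)-\op{sf}(c_\emptyset)$.
We also need some estimates from Taubes's proof of the Weinstein
conjecture.

\begin{proposition}[Taubes]
\label{prop:taubes}
There is a constant $\kappa$ such that, for large $r$, every
nondegenerate irreducible solution of \eqref{eqn:sw3} satisfies:
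\begin{description}
\item{(a)} $|\psi^0|\le1+\kappa/r$, $|\psi^1|\le\kappa r^{-1/2}$, and
$|\nabla_B^j\psi|\le\kappa r^{j/2}$ for $j\le3$.
\item{(b)} $|\mathfrak{e}|\le\kappa(1+|\En|)$ and
$|\op{cs}-4\pi^2\op{sf}|\le\kappa r^{31/16}$.
\item{(c)} The quantity $\kappa r^{2/3}(\ln r)^\kappa(1+|\En|)^{4/3}$
bounds $|\op{cs}|$ if $Y$ is torsion, and bounds
$|\op{cs}-4\pi^2\op{sf}|$ otherwise.
\end{description}
In addition:
\begin{description}
\item{(d)} Fix $N$, then take $r$ large as in Theorem~\ref{thm:taubes}
and $\mathfrak{p}$ small. Let $c$ be an irreducible or
boundary-unstable critical point of $\mathfrak{a}+\mathfrak{p}$, with
$I(c)\le N$ if $Y$ is torsion. Then $c$ is an irreducible solution of
\eqref{eqn:sw3}.
\end{description}
\end{proposition}

Part (a) is \cite[Lems.\ 2.2, 2.3]{tw1}. Parts (b) and (c) are
\cite[Eqs.\ (4.2), (4.9), Prop.\ 5.1]{tw1} and \cite[Props.\ 1.9,
1.10]{tw2}. For (d) see \cite[\S3]{tw1} and \cite[\S2.4]{cghr}: a
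non-torsion $Y$ has no reducibles, and on a torsion $Y$ the
boundary-unstable ones have degree growing at least like $r^2$.

\subsection{The vacuum and the action}

Represent the vacuum as $(B_*,\Psi_*)$, with $\Psi_*=\sqrt{2r}\,\psi_*$,
in the gauge where $\psi_*^0>0$.

\begin{lemma}
\label{lem:vac}
With norms defined using $B_0$, we have
$\|\psi_*-\one\|_{C^j}=o(r^{j/2})$ for $j=0,1,2$ as $r\to\infty$.
\end{lemma}

\begin{proof}
In this gauge $\psi_*$ is a smooth function of the gauge-invariant
quantities $|\psi^0|^2$ and $\overline{\psi^0}\psi^1$, and the first of
these is bounded away from zero. So
$\|\psi_*\|_{C^j}=O(r^{j/2})$ for $j\le3$ by
Proposition~\ref{prop:taubes}(a). By interpolation it is enough to
treat $j=0$, and for this it is enough to show that
$\min\psi_*^0\to1$.

Dilate the metric by $r$ about a minimum of $\psi_*^0$. Every sequence
$r\to\infty$ has a subsequence along which $\psi_*$ converges in
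$C^2_{\rm loc}$ to a spinor $(u,0)$ on $\R\times\C$ with $u\ge1/2$. The
connections converge too, since the Dirac equation determines them from
$\psi_*$ and its first derivatives. In the limit \eqref{eqn:sw3}
becomes the vortex equation $\sum_j\partial_j^2\log u=u^2-1$. As $u$
has a minimum at the origin, $u(0)\ge1$.
\end{proof}

Put $\mc{L}\eqdef\mathfrak{a}-\mathfrak{a}(c_\emptyset)$. Since the
vacuum solves \eqref{eqn:sw3},
\begin{equation}
\label{eqn:L}
2\mc{L}(B_*+ia,\Psi)=\int_Y\big(a\wedge da+4a\wedge q(\Psi_*)
+\langle D_{B_*+ia}\Psi,\Psi\rangle\big).
\end{equation}
For a nondegenerate irreducible solution $c$, define the
gauge-invariant number
\[
\mc{A}_r(c)\eqdef\frac{2\pi^2I(c)-\mc{L}(c)}{\pi r}.
\]

\begin{lemma}
\label{lem:action}
Fix $N$ and $\epsilon>0$, and take $r$ large. Let $c$ be an irreducible
solution of \eqref{eqn:sw3}, with $|I(c)|\le N$ if $Y$ is torsion. Then
either $c$ is gauge equivalent to some $c_\alpha$ and
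$|\mc{A}_r(c)-\mc{A}(\alpha)|<\epsilon$, or else
$\mc{A}_r(c)>L-\epsilon$.
\end{lemma}

\begin{proof}
Let $\Delta=\op{cs}(c)-\op{cs}(c_\emptyset)-4\pi^2I(c)$ and
$\En=\En(c)$. Proposition~\ref{prop:taubes}(b),(c), applied to $c$ and
to $c_\emptyset$, gives
\[
|\Delta|\le Cr^{2/3}(\ln r)^\kappa(1+|\En|)^{4/3},\qquad
|\Delta|\le Cr^{31/16}.
\]
The geometric mean with weights $3/4$ and $1/4$ yields
$|\Delta|\le Cr^{63/64}(\ln r)^\kappa(1+|\En|)$. Now
\[
2\pi r\mc{A}_r(c)=r\big(\En-\En(c_\emptyset)\big)-\Delta
-2\big(\mathfrak{e}(c)-\mathfrak{e}(c_\emptyset)\big).
\]
Hence $|2\pi\mc{A}_r(c)-\En|\le o(1)(1+|\En|)$, uniformly in $c$. The
first alternative holds when $\En<2\pi L$, by
Theorem~\ref{thm:taubes}(a), and the second holds when $\En\ge2\pi L$.
\end{proof}

On a disconnected three-manifold, a configuration is a tuple of
configurations on the components, and $\mc{L}$, $I$, $\mc{A}_r$ denote
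sums over the components.

\section{The energy inequality}
\label{sec:energy}

Let $(W,\omega)$ be a strong symplectic cobordism. Assume that on each
boundary component $(\lambda_\pm,J_\pm)$ is an $L$-flat approximation
as in Theorem~\ref{thm:taubes}, and use the same $r$ on all of them.
Put $\epsilon_0=1/40$.

\subsection{Extending the vacuum}

Choose collars in which $\omega=d(e^{2s}\lambda_\pm)$ and
$Y_\pm=\{s=0\}$. Choose an $\omega$-compatible almost complex structure
$J$ equal to $J_\pm$ there, and a function $h$ on $W$ with $h=e^{2s}$
near $\partial W$ and $|h-1|\le\epsilon_0$ everywhere. Then $J$ and
$\Omega\eqdef\omega/2h$ define an almost Hermitian structure. Near the
boundary it is the product structure of \S\ref{sec:sw}. Let
$\overline W$ be the result of attaching the product ends
$(-\infty,0]\times Y_-$ and $[0,\infty)\times Y_+$.

\begin{lemma}
\label{lem:ext}
For large $r$ there are a configuration $\gamma_*=(A_*,\Phi_*)$ on
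$\overline W$ and a closed two-form $\varpi$ on $W$ with the following
properties. Write $m=|\Phi_*|^2$, $q_*=q(\Phi_*)$ and
$\mc{R}=\frac14\op{scal}+\frac12\rho(F^+_{A_*^t})$, where $A_*^t$ is
the induced connection on $\det S^+$.
\begin{description}
\item{(a)} $D_{A_*}\Phi_*=0$, and on the ends and near $\partial W$ the
configuration $\gamma_*$ is the pullback of the vacuum.
\item{(b)} Uniformly on $\overline W$, we have $m=2r+o(r)$,
$|\nabla_{A_*}\Phi_*|=o(r)$ and $|\mc{R}|=o(r)$.
\item{(c)} The form $\eta\eqdef q_*-\varpi$ pulls back to zero on
$\partial W$ and satisfies $|\eta|\le\epsilon_0m$.
\end{description}
\end{lemma}

\begin{proof}
Fix a spin-c connection $A_0$ equal to $B_0$ on the ends and near
$\partial W$. Fix also a cutoff function $\tau$, supported in the ends
and the product collars, and equal to $1$ on the ends and near
$\partial W$. Set
\[
\Phi_*=\sqrt{2r}\,\big(\one+\tau(\psi_*-\one)\big).
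\]
This spinor vanishes nowhere, so $v\mapsto\rho(iv)\Phi_*$ is an
isomorphism from $T^*\overline W$ to $S^-$. Define $A_*=A_0+iv_*$ by
solving $\rho(iv_*)\Phi_*=-D_{A_0}\Phi_*$. Where $\tau\equiv1$, the
vacuum connection solves this equation, which proves (a).
Lemma~\ref{lem:vac} gives $|v_*|=o(r^{1/2})$ and $|\nabla v_*|=o(r)$,
and (b) follows.

The class of $\nu$ is the restriction of $\pi c_1(TW)$, so $\nu$
extends to a closed form $\tilde\nu$ on $W$, independent of $r$. Put
\[
\varpi=\tfrac12\big(dv_*+\tfrac r2\,\omega-\tilde\nu\big).
\]
By \eqref{eqn:sw3}, $\varpi$ and $q_*$ have the same pullback to
$\partial W$. Since $q_*=\frac r2\Omega+o(r)$ and
$\varpi=\frac r2h\Omega+o(r)$, with $|\Omega|=\sqrt2$, we obtain (c).
\end{proof}

For a configuration $\gamma=(A,\Phi)$ on $\overline W$, write
$A=A_*+ia$ with $a$ a real one-form. We study the equations
\begin{equation}
\label{eqn:sw4}
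d^+a=q(\Phi)-q_*,\qquad D_A\Phi=0.
\end{equation}
These are the Seiberg-Witten equations perturbed by a self-dual
two-form, and $\gamma_*$ solves them. On the ends, in temporal gauge,
they are the downward gradient flow equations of \eqref{eqn:L}.

\subsection{The inequality}

Abbreviate $b=da$, $q=q(\Phi)$ and $\nabla=\nabla_{A_*}$. Decompose
$\Phi=z\Phi_*+\chi$, where $z$ is a complex function and
$\chi\perp\Phi_*$ pointwise. Put
\[
\theta=dz+iza,\qquad\Theta=\theta\tensor\Phi_*+\nabla_A\chi,
\]
so that $\nabla_A\Phi=\Theta+z\nabla\Phi_*$. Define
\[
\begin{split}
\mc{S}(\gamma)&\eqdef\int_W\big(|D_A\Phi|^2+2|b^+-q+q_*|^2\big),\\
\mc{N}(\gamma)&\eqdef\int_W\big(|b|^2+2|q-q_*|^2+|\Theta|^2\big).
\end{split}
\]
Thus $\mc{S}$ vanishes on solutions of \eqref{eqn:sw4}.

\begin{proposition}
\label{prop:energy}
If $r$ is large, then every configuration $\gamma$ on $W$ satisfies
\[
2\mc{L}(\gamma|_{Y_-})-2\mc{L}(\gamma|_{Y_+})+\mc{S}(\gamma)
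\ge\tfrac12\mc{N}(\gamma).
\]
If $\mc{N}(\gamma)=0$, then $\gamma$ is gauge equivalent to $\gamma_*$
on $W$.
\end{proposition}

\begin{proof}
There are three steps.

{\em Step 1.\/} The metric is a product near the boundary, so the
Weitzenb\"ock formula \cite[\S4.5]{km} and \eqref{eqn:q} give
\[
\int_W|D_A\Phi|^2=\int_W\big(|\nabla_A\Phi|^2
+\langle\mc{R}\Phi,\Phi\rangle+4\langle b,q\rangle\big)
+\int_{Y_+-Y_-}\langle D_B\Phi,\Phi\rangle.
\]
Here $B$ is the restriction of $A$, and the last term is the integral
over $Y_+$ minus that over $Y_-$. Identifying four-forms with
functions, we also have
\[
2|b^+-q+q_*|^2=|b|^2+b\wedge b+2|q-q_*|^2-4\langle b,q\rangle+4b\wedge q_*.
\]
Add these formulas and substitute $q_*=\varpi+\eta$. By Stokes's
theorem and Lemma~\ref{lem:ext}(c),
\[
\int_W(b\wedge b+4b\wedge\varpi)=\int_{Y_+-Y_-}(a\wedge da+4a\wedge q_*).
\]
Comparing with \eqref{eqn:L}, we obtain the identity
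\begin{equation}
\label{eqn:identity}
2\mc{L}(\gamma|_{Y_-})-2\mc{L}(\gamma|_{Y_+})+\mc{S}(\gamma)
=\int_W\big(|b|^2+2|q-q_*|^2\big)+Q(\gamma),
\end{equation}
where
\[
Q(\gamma)\eqdef\int_W\big(|\nabla_A\Phi|^2+\langle\mc{R}\Phi,\Phi\rangle
+4b\wedge\eta\big).
\]

{\em Step 2.\/} Every term of \eqref{eqn:identity} other than $Q$ has
zero first variation at $\gamma_*$, with no boundary condition on the
variation. Hence so does $Q$. That is, for every real one-form $j$ and
every spinor $\zeta$,
\begin{equation}
\label{eqn:variation}
\int_W\Big(2\op{Re}\langle\nabla\Phi_*,\nabla\zeta+ij\tensor\Phi_*\rangle
+2\op{Re}\langle\mc{R}\Phi_*,\zeta\rangle+4\,dj\wedge\eta\Big)=0.
\end{equation}
Take $\zeta=\frac12|z|^2\Phi_*+\bar z\chi$ and
$j=\op{Im}(\bar z\theta)$. Then
\[
\begin{split}
\nabla\zeta+ij\tensor\Phi_*&=\bar z\Theta+\tfrac12|z|^2\nabla\Phi_*
+\bar\theta\tensor\chi,\\
dj&=|z|^2b+\op{Im}(\bar\theta\wedge\theta).
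\end{split}
\]
On the other hand,
\[
\begin{split}
|\nabla_A\Phi|^2&=|\Theta|^2+2\op{Re}\langle\nabla\Phi_*,
\bar z\Theta+\tfrac12|z|^2\nabla\Phi_*\rangle,\\
\langle\mc{R}\Phi,\Phi\rangle&=2\op{Re}\langle\mc{R}\Phi_*,\zeta\rangle
+\langle\mc{R}\chi,\chi\rangle.
\end{split}
\]
Subtracting \eqref{eqn:variation} from $Q(\gamma)$ therefore shows that
the right side of \eqref{eqn:identity} equals $\mc{N}(\gamma)$ plus the
integral of
\begin{equation}
\label{eqn:error}
\langle\mc{R}\chi,\chi\rangle
-2\op{Re}\langle\nabla\Phi_*,\bar\theta\tensor\chi\rangle
+4(1-|z|^2)\,b\wedge\eta-4\op{Im}(\bar\theta\wedge\theta)\wedge\eta.
\end{equation}

{\em Step 3.\/} We bound \eqref{eqn:error} pointwise by half of the
integrand $e=|b|^2+2|q-q_*|^2+|\Theta|^2$ of $\mc{N}$. By
Lemma~\ref{lem:ext}, for large $r$ each of $|\mc{R}|$, $|\nabla\Phi_*|$
and $|\eta|$ is at most $\epsilon_0m$. By \eqref{eqn:q},
\begin{equation}
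\label{eqn:potential}
\begin{split}
8|q-q_*|^2&=(m|z|^2+|\chi|^2)^2-2m(m|z|^2-|\chi|^2)+m^2\\
&\ge m^2(1-|z|^2)^2+2m|\chi|^2.
\end{split}
\end{equation}
Differentiating $\langle\chi,\Phi_*\rangle=0$ shows that
$\langle\Theta,\Phi_*\rangle=m\theta-\langle\chi,\nabla\Phi_*\rangle$.
Hence
\begin{equation}
\label{eqn:theta}
m|\theta|^2\le2|\Theta|^2+2\epsilon_0^2\,m|\chi|^2.
\end{equation}
These two inequalities give
\[
m|\chi|^2\le2e,\qquad m|\theta|^2\le2e,\qquad m\big|1-|z|^2\big|\,|b|\le e.
\]
Also $|\op{Im}(\bar\theta\wedge\theta)|\le|\theta|^2$. So the four
terms of \eqref{eqn:error} are at most $2\epsilon_0e$, $4\epsilon_0e$,
$4\epsilon_0e$ and $8\epsilon_0e$ in absolute value. Since
$18\epsilon_0<1/2$, the inequality follows.

If $e\equiv0$, then \eqref{eqn:potential} and \eqref{eqn:theta} give
$\chi=0$, $|z|=1$ and $\theta=0$. Thus $\gamma$ is the image of
$\gamma_*$ under the gauge transformation $z$.
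\end{proof}

\subsection{Regularity of the extended vacuum}

\begin{lemma}
\label{lem:regular}
For large $r$, the gauge-fixed linearization
$\mathfrak{D}:L^2_1(\overline W)\to L^2(\overline W)$ of
\eqref{eqn:sw4} at $\gamma_*$ is invertible. In particular $\gamma_*$
has index zero.
\end{lemma}

\begin{proof}
The operator is Fredholm because the vacua are nondegenerate. Write
$D=D_{A_*}$ and $Pa=(d^*a,\sqrt2\,d^+a)$. Define bundle isomorphisms
$T:T^*\overline W\to S^-$ and $V:\R\oplus\Lambda^+\to S^+$ by
\[
Ta=\rho(ia)\Phi_*,\qquad
V(f,\sigma)=if\Phi_*+\tfrac1{\sqrt2}\rho(i\sigma)\Phi_*.
\]
Each of $T,V,T^*,V^*$ multiplies lengths by $\sqrt m$. By
\eqref{eqn:q}, after scaling the curvature equation by $\sqrt2$,
\[
\mathfrak{D}(a,\varphi)=(Pa-V^*\varphi,\;D\varphi+Ta).
\]
Therefore
\[
\|\mathfrak{D}(a,\varphi)\|^2=\|Pa\|^2+\|D\varphi\|^2
+\int m\big(|a|^2+|\varphi|^2\big)+2\big\langle(D^*T-VP)a,\varphi\big\rangle_{L^2}.
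\]
The same formula holds for $\mathfrak{D}^*$, with $P^*$, $D^*$ and
$TP^*-DV$ in place of $P$, $D$ and $D^*T-VP$.

The Leibniz rule and $D\Phi_*=0$ give
$(D^*T-VP)a=-2i\nabla_a\Phi_*$. In particular $D^*T$ and $VP$ have the
same symbol. The symbols of $D$ and $P$ at a unit covector are
isometries, so $TP^*$ and $DV$ have the same symbol too. Their
difference is then algebraic and linear in $\nabla\Phi_*$, with
universal coefficients. By Lemma~\ref{lem:ext}(b), both
$\|\mathfrak{D}w\|^2$ and $\|\mathfrak{D}^*w\|^2$ are at least
$(2r-o(r))\|w\|^2$. So the kernel and cokernel vanish.
\end{proof}

\section{The chain map}
\label{sec:chain}

We now prove Theorem~\ref{thm:cob}.

\subsection{Choices and moduli spaces}

By taking tensor products, we may assume that $W$ is connected. By
decreasing $L$ slightly, we may assume that no collection of Reeb
orbits has action $L$. Replace $(\lambda_\pm,J_\pm)$ by $L$-flat
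approximations $(\lambda'_\pm,J'_\pm)$. Add
$d(\tau(\lambda'_\pm-\lambda_\pm))$ to $\omega$, where $\tau$ is a
fixed cutoff function near the boundary. For $C^1$-close approximations
the result is still symplectic, so we are in the setting of
\S\ref{sec:energy}.

Let $n$ be the number of components of $\partial W$. Consider the
finite set consisting of $L$ and the actions of the generators of
$C^L(Y_\pm)$. Choose $\epsilon>0$ so that distinct elements of this set
differ by more than $3n\epsilon$. Choose $N$ larger than
$|I(c_\alpha)|+2$ for all generators $\alpha$ of action less than $L$
on the torsion components. By Theorem~\ref{thm:taubes}(a), $N$ can be
taken independent of $r$. Now fix $r$ so large that the results of
\S\ref{sec:sw} and \S\ref{sec:energy} apply. Below, constants $C$ may
depend on $r$.

Add abstract perturbations to \eqref{eqn:sw4} as in \cite[\S24]{km}:
the gradient of $\mathfrak{p}$ on the ends, and a term supported in the
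collars of $W$. Let $\delta$ bound their norms. We use the following
general facts from \cite[\S\S10--11, 13--16, 19, 24]{km}, where any
number of ends is allowed.
\begin{description}
\item{(K1)} We have $|\mathfrak{p}|\le C\delta$, and the perturbing
term on $W$ has $L^2$ norm at most $C\delta(1+\|\Phi\|_{L^2(W)})$. (The
first bound is arranged by enlarging the norm, since cylinder functions
are bounded.) There are arbitrarily small perturbations for which all
moduli spaces are regular.
\item{(K2)} For these, irreducible solutions on $\overline W$ have
index $\ge0$. Nonconstant trajectories have index $\ge0$, and $\ge1$ if
irreducible. A solution with an irreducible limit is irreducible. A
limit at $s=-\infty$ of an irreducible solution is irreducible or
boundary-unstable.
\item{(K3)} A sequence of solutions of bounded energy, with fixed
limits up to gauge, has a subsequence converging to a {\em broken
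solution\/}. This consists of a solution on $\overline W$ and a chain
of trajectories on each end, and the indices add. Conversely, regular
irreducible broken solutions can be glued, and the gluing describes the
ends of the moduli space.
\end{description}

\begin{lemma}
\label{lem:drop}
Let $\gamma$ be a perturbed solution on $\overline W$ of index $d$,
whose limits $c_\pm$ are tuples of irreducible solutions of
\eqref{eqn:sw3}. Let $\mc{T}(\gamma)\ge0$ be the total drop of
$\mc{L}+\mathfrak{p}$ along the ends. If $\delta$ is small, then
\begin{equation}
\label{eqn:drop}
\pi r\big(\mc{A}_r(c_+)-\mc{A}_r(c_-)\big)\ge
2\pi^2d+\mc{T}(\gamma)+\tfrac18\mc{N}(\gamma)-C\delta.
\end{equation}
\end{lemma}

\begin{proof}
Take $\gamma$ in a gauge in which it converges to $c_\pm$. Since
$\gamma_*$ has index zero, additivity of the index gives
$d=I(c_+)-I(c_-)$. So the left side of \eqref{eqn:drop} is
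$2\pi^2d+\mc{L}(c_-)-\mc{L}(c_+)$. By (K1),
\[
\mc{L}(c_-)-\mc{L}(c_+)\ge\mc{T}(\gamma)+\mc{L}(\gamma|_{Y_-})
-\mc{L}(\gamma|_{Y_+})-C\delta.
\]
As $|\Phi|^2=\sqrt8\,|q|$, we have
$\|\Phi\|^2_{L^2(W)}\le C(1+\mc{N}(\gamma))$. Hence
$\mc{S}(\gamma)\le C\delta^2(1+\mc{N}(\gamma))$ by (K1). Now apply
Proposition~\ref{prop:energy}.
\end{proof}

For generators $\alpha$ of $C^L(Y_+)$ and $\beta$ of $C^L(Y_-)$, let
$M_d(\alpha,\beta)$ be the space of gauge classes of index $d$
perturbed solutions on $\overline W$ whose limits are gauge equivalent
to $c_\alpha$ and $c_\beta$. On this space \eqref{eqn:drop} bounds
$\mc{T}$ and $\mc{N}$, and hence also $\|b\|_{L^2(W)}$,
$\|\Phi\|_{L^4(W)}$ and $\|\nabla_A\Phi\|_{L^2(W)}$. This is the energy
bound needed in (K3).

\begin{lemma}
\label{lem:break}
Suppose $\delta$ is small. Consider a broken solution of total index at
most two, with outer limits $c_\alpha$ and $c_\beta$. Let $c$ be a
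tuple of critical points on $Y_+$ or on $Y_-$, chosen one from each of
the chains. Then up to gauge $c=c_{\alpha'}$, for a generator $\alpha'$
with $\mc{A}(\alpha')\le\mc{A}(\alpha)$. In particular
$\mc{A}(\beta)\le\mc{A}(\alpha)$.
\end{lemma}

\begin{proof}
{\em Step 1.\/} Follow the chain on a positive end downward from
$c_\alpha$. By (K2), a trajectory with irreducible upper limit has
positive index, and its lower limit is irreducible or
boundary-unstable. On a torsion component the degree stays below $N$.
So by Proposition~\ref{prop:taubes}(d) and induction, every critical
point in the chain is an irreducible solution of \eqref{eqn:sw3}.

Since $Y_+$ is nonempty, the piece on $\overline W$ is irreducible.
Thus all pieces have nonnegative index, and these indices sum to at
most two. On a torsion component, positive or negative, each critical
point therefore has degree within two of that of the outer limit, so
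$|I|\le N$. The same induction now runs down the negative ends,
starting from the limits of the piece on $\overline W$.

{\em Step 2.\/} Along a trajectory, both $I$ and $-\mc{L}$ are smaller
at the lower limit than at the upper limit, and hence so is $\mc{A}_r$.
Across $\overline W$, Lemma~\ref{lem:drop} shows that $\mc{A}_r$ can
increase by at most $\epsilon$ when $\delta$ is small. Using
Lemma~\ref{lem:action}, we get
\[
\mc{A}_r(c)\le\mc{A}_r(c_\alpha)+\epsilon\le\mc{A}(\alpha)+(n+1)\epsilon.
\]
By the same lemma, each component of $c$ has $\mc{A}_r>-\epsilon$. So
each has $\mc{A}_r\le\mc{A}(\alpha)+2n\epsilon<L-\epsilon$, and the
first alternative of that lemma holds for all of them. Thus
$c=c_{\alpha'}$ with
$\mc{A}(\alpha')\le\mc{A}(\alpha)+(2n+1)\epsilon$. Our choice of
$\epsilon$ then forces $\mc{A}(\alpha')\le\mc{A}(\alpha)$.
\end{proof}

\begin{lemma}
\label{lem:one}
If $\delta$ is small, then $M_0(\emptyset,\emptyset)$ is a single point.
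\end{lemma}

\begin{proof}
By Lemma~\ref{lem:regular} and the implicit function theorem, there is
a neighborhood of $\gamma_*$ which, for all small $\delta$, contains
exactly one perturbed solution up to gauge. This solution has index
zero.

Now let $\gamma_j\in M_0(\emptyset,\emptyset)$ be solutions for
perturbations with $\delta_j\to0$. The left side of \eqref{eqn:drop}
vanishes, so $\mc{N}(\gamma_j)\to0$ and $\mc{T}(\gamma_j)\to0$. Modulo
gauge, a subsequence converges on compact sets to a solution of
\eqref{eqn:sw4} which has $\mc{N}=0$ and is constant on the ends. By
Proposition~\ref{prop:energy} this limit is $\gamma_*$. The vacua are
nondegenerate and $\mc{T}(\gamma_j)\to0$, so along the ends $\gamma_j$
stays near them, and the convergence holds in Sobolev norms on all of
$\overline W$ \cite[\S13]{km}. Thus $\gamma_j$ eventually lies in the
above neighborhood.
\end{proof}

\subsection{Counting solutions}

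\begin{proof}[Proof of Theorem~\ref{thm:cob}.]
Fix regular perturbations with $\delta$ small enough for the last three
lemmas. By Lemma~\ref{lem:break}, the spaces $M_d(\alpha,\beta)$ with
$d\le2$ break only along solutions corresponding to generators of
$C^L(Y_\pm)$. In particular no reducibles occur, and each trajectory
which breaks off has positive index. So $M_0(\alpha,\beta)$ is finite,
and we define
\[
\phi(\alpha)\eqdef\sum_\beta\#M_0(\alpha,\beta)\,\beta,
\]
summing over the generators of $C^L(Y_-)$. The ends of the one-manifold
$M_1(\alpha,\beta)$ correspond to pairs consisting of an index zero
solution and an index one trajectory on one end. By
Theorem~\ref{thm:taubes}(b), counting them gives
$\partial\phi=\phi\partial$.

Property (a) is part of Lemma~\ref{lem:break}. It implies that
$\phi(\emptyset)$ is a multiple of $\emptyset$, so (b) follows from
Lemma~\ref{lem:one}.

For (c) we use the usual chain homotopy. Let $p_\pm$ be the base
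points, and choose a path $\ell:\R\to\overline W$ with
$\ell(t)=(t,p_\pm)$ for $\pm t\gg0$. Then
$(\gamma,t)\mapsto\Phi^0(\ell(t))$ is a section of a complex line
bundle over $M_d(\alpha,\beta)\times\R$. Make it transverse to zero for
$d\le2$ by a small perturbation, supported where $t$ is bounded and
depending only on $t$ and the restriction of $\gamma$ to a compact set.
Its zero set $Z_d(\alpha,\beta)$ has dimension $d-1$.

By Theorem~\ref{thm:taubes}(b), a sequence of zeros with $|t|\to\infty$
must break off a trajectory of index two carrying the zero. Hence $Z_1$
is finite. Define $K(\alpha)=\sum_\beta\#Z_1(\alpha,\beta)\,\beta$; this
does not increase action, by Lemma~\ref{lem:break}. The ends of $Z_2$
along which $t$ is bounded consist of a point of $Z_1$ and an index one
trajectory. The other ends consist of an index zero solution and a
trajectory counted by $U_+$ or $U_-$. Counting all the ends gives
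\[
\partial K+K\partial=\phi U_++U_-\phi.\qedhere
\]
\end{proof}

\begin{remark}
Theorem~\ref{thm:cob} needs no exactness of $\omega$. The reason is
that we work in the canonical spin-c structure, so the form $b$ in
Proposition~\ref{prop:energy} is exact instead. Maps for strong
cobordisms also appear in unpublished work of Hutchings, see
\cite{beiner1}. On the other hand, we do not show that $\phi$ is
independent of choices, or that its nonzero coefficients come from
holomorphic curves as in \cite{cc2}. Theorem~\ref{thm:main} requires
neither.
\end{remark}

\begin{thebibliography}{99}

\bibitem{beiner1} G. Beiner, {\em Infinite ECH capacities and Anosov
flows\/}, arXiv:2606.28316.

\bibitem{beiner2} G. Beiner, {\em The ECH and alternative ECH capacities
of closed symplectic 4-manifolds\/}, arXiv:2608.19042.

\bibitem{cghr} D. Cristofaro-Gardiner, M. Hutchings and V. G. B. Ramos,
{\em The asymptotics of ECH capacities\/}, Invent. Math. {\bf 199}
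(2015), 187--214.

\bibitem{ech} M. Echeverria, {\em Naturality of the contact invariant in
monopole Floer homology under strong symplectic cobordisms\/}, Algebr.
Geom. Topol. {\bf 20} (2020), 1795--1875.

\bibitem{gerig} C. Gerig, {\em Seiberg-Witten and Gromov invariants for
self-dual harmonic 2-forms\/}, arXiv:1809.03405.

\bibitem{qech} M. Hutchings, {\em Quantitative embedded contact
homology\/}, J. Differential Geom. {\bf 88} (2011), 231--266.

\bibitem{bn} M. Hutchings, {\em Lecture notes on embedded contact
homology\/}, in Contact and symplectic topology, Bolyai Soc. Math.
Stud. {\bf 26} (2014), 389--484.

\bibitem{alt} M. Hutchings, {\em An elementary alternative to ECH
capacities\/}, Proc. Natl. Acad. Sci. USA {\bf 119} (2022),
e2203090119.

\bibitem{cc2} M. Hutchings and C. H. Taubes, {\em Proof of the Arnold
chord conjecture in three dimensions II\/}, Geom. Topol. {\bf 17}
(2013), 2601--2688.

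\bibitem{km97} P. Kronheimer and T. Mrowka, {\em Monopoles and contact
structures\/}, Invent. Math. {\bf 130} (1997), 209--255.

\bibitem{km} P. Kronheimer and T. Mrowka, {\em Monopoles and
three-manifolds\/}, Cambridge University Press, 2007.

\bibitem{mr} T. Mrowka and Y. Rollin, {\em Legendrian knots and
monopoles\/}, Algebr. Geom. Topol. {\bf 6} (2006), 1--69.

\bibitem{nguyen} M. L. Nguyen, {\em Spectral invariants and equivariant
monopole Floer homology for rational homology three-spheres\/},
arXiv:2409.04954.

\bibitem{symp} C. H. Taubes, {\em The Seiberg-Witten invariants and
symplectic forms\/}, Math. Res. Lett. {\bf 1} (1994), 809--822.

\bibitem{tw1} C. H. Taubes, {\em The Seiberg-Witten equations and the
Weinstein conjecture\/}, Geom. Topol. {\bf 11} (2007), 2117--2202.

\bibitem{tw2} C. H. Taubes, {\em The Seiberg-Witten equations and the
Weinstein conjecture II\/}, Geom. Topol. {\bf 13} (2009), 1337--1417.

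\bibitem{e1} C. H. Taubes, {\em Embedded contact homology and
Seiberg-Witten Floer cohomology I\/}, Geom. Topol. {\bf 14} (2010),
2497--2581; proofs completed in parts II--IV, same volume.

\bibitem{e5} C. H. Taubes, {\em Embedded contact homology and
Seiberg-Witten Floer cohomology V\/}, Geom. Topol. {\bf 14} (2010),
2961--3000.

\end{thebibliography}

\end{document}
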